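\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ZFA}{\mathsf{ZFA}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\BPI}{\mathsf{BPI}}
\newcommand{\Bas}{\mathsf{Bas}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Span}{\mathsf{Span}}
\newcommand{\Unif}{\mathsf{U}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\Pow}{\mathcal P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Fcal}{\mathcal F}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spt}{sp}
\DeclareMathOperator{\lin}{span}

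\newtheorem{theorem}{Theorem}[section]
\newtheorem{overviewtheorem}{Theorem}
\renewcommand{\theoverviewtheorem}{\Alph{overviewtheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\title[Bases, groups and choice]
{Bases in strongly minimal structures, groups, and the axiom of choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which strongly minimal theories have basis theorems that imply
the Axiom of Choice ($\AC$). Let $T$ be such a theory in a countable language.
If $T$ interprets an infinite group, then the statement that independent sets
in models of $T$ extend to bases is equivalent to $\AC$ over $\ZF$, and the
statement that every model of $T$ has a basis is equivalent to $\AC$ over $\ZF$
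with the compactness theorem. If $T$ interprets no infinite group, then both
statements hold in the basic Cohen model. The statement that spanning sets
contain bases is equivalent to $\AC$ exactly when the geometry of $T$ is
nontrivial.
\end{abstract}

\maketitle

\section{Introduction}

Linear dependence and algebraic dependence obey the same exchange law. With
the Axiom of Choice ($\AC$), this law gives the same three theorems for both:
a basis exists, every independent set extends to a basis, and every spanning
set contains a basis. For vector spaces, all three have been reversed in
Zermelo--Fraenkel set theory ($\ZF$). Halpern~\cite{Halpern} derived $\AC$ from
the third, and Howard~\cite{Howard} showed that any one field suffices for
this. The second was treated by Bleicher~\cite{Bleicher} and the first by
Blass~\cite{Blass}. Fernandes, Mezabarba and Rodrigues~\cite{FMR} recently
removed the Axiom of Foundation from Blass's theorem. In their proof, as in
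Blass's, the field varies with the choice problem. Guo then showed that in
$\ZF$ it can be prescribed.

\begin{theorem}[Guo {\cite{Guo}}]\label{thm:guo}
In $\ZF$, for every field $K$, the statement that every $K$-vector space has a
basis is equivalent to $\AC$.
\end{theorem}

Which feature of vector spaces is responsible for these reversals? It could be
the exchange law together with the presence of nontrivial dependences, or it
could be something more algebraic. Strongly minimal theories are a natural
setting in which to decide this.\footnote{Tran's formulation of the
fixed-field problem \cite[Problem~6.1]{Problems} arose in a discussion of
such theories and of categoricity without choice. For the latter,
see~\cite{Shelah}. A different link between stability and choice principles is
studied by Kihara~\cite{Kihara}.} A complete theory $T$ with infinite models is
\emph{strongly minimal} if every definable subset of every model is finite or
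cofinite. Model-theoretic algebraic closure, written $\acl$, then satisfies the
exchange law~\cite{BaldwinLachlan}. A subset $X$ of a model $N$ is
\emph{independent} if no $x\in X$ lies in $\acl(X\setminus\{x\})$,
\emph{spanning} if $\acl(X)=N$, and a \emph{basis} if it is both. In infinite
vector spaces over a fixed field these are the linear notions, and in
algebraically closed fields the bases are the transcendence bases. So each such
$T$ has its own three basis theorems.
\begin{itemize}
\item $\Bas(T)$: every model of $T$ has a basis.
\item $\Ext(T)$: every independent subset of a model of $T$ is contained in a
basis.
\item $\Span(T)$: every spanning subset of a model of $T$ contains a basis.
\end{itemize}

The theory $T$ is \emph{disintegrated} if $\acl(X)=\bigcup_{x\in X}\acl(x)$ for
every nonempty subset $X$ of a model. We write $\BPI$ for the Boolean Prime
Ideal Theorem, which is equivalent to the compactness theorem of first-order
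logic. The basic Cohen model satisfies $\ZF+\BPI$, but not even countable
choice~\cite{HalpernLevy}. We prove that the feature in question is the
presence of a group.

\begin{theorem}\label{thm:main}
Let $T$ be a strongly minimal theory in a countable language.
\begin{enumerate}
\item If $T$ interprets an infinite group, then $\Ext(T)$ is equivalent to
$\AC$ in $\ZF$, and $\Bas(T)$ is equivalent to $\AC$ in $\ZF+\BPI$.
\item If $T$ interprets no infinite group, then $\Ext(T)$ and $\Bas(T)$ hold in
the basic Cohen model.
\item If $T$ is not disintegrated, then $\Span(T)$ is equivalent to $\AC$ in
$\ZF$. If $T$ is disintegrated, then $\Span(T)$ holds in the basic Cohen model.
\end{enumerate}
\end{theorem}

Thus, over $\ZF+\BPI$, whether a basis theorem implies $\AC$ is completely
decided by the following table. The last two columns are valid over $\ZF$ alone.
\[
\begin{array}{l|ccc}
 &\Bas(T)&\Ext(T)&\Span(T)\\ \hline
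\text{$T$ disintegrated}&\text{no}&\text{no}&\text{no}\\
\text{$T$ not disintegrated, no infinite group}&\text{no}&\text{no}&\text{yes}\\
\text{$T$ interprets an infinite group}&\text{yes}&\text{yes}&\text{yes}
\end{array}
\]
The middle row is not empty: it contains Hrushovski's counterexample to
Zilber's trichotomy conjecture~\cite{Hrushovski}. In the last row, the group
may have any rank and may carry arbitrary additional structure, so the bases
provided by $\Bas(T)$ need not be linear bases of anything. For vector spaces,
Theorem~\ref{thm:guo} shows that $\BPI$ can be dropped from part~(1). We do not
know whether this is so in general.

Section~\ref{sec:structure} reduces Theorem~\ref{thm:main} to four statements
and says where their ideas come from. Sections~\ref{sec:sets}
and~\ref{sec:stability} collect the background, and
Sections~\ref{sec:group}--\ref{sec:choice} prove the four statements. In
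Section~\ref{sec:conclusion} we observe that for algebraically closed fields
the equivalences over $\ZF$ do depend on Foundation.

\section{Structure of the proof}\label{sec:structure}

From now on $T$ is a strongly minimal theory in a countable language, and the
ambient theory is $\ZF$.

All three implications to $\AC$ pass through one principle.
\begin{quote}
$\Unif$: if $\kappa$ is an ordinal, $I,Y\subseteq 2^\kappa$, and
$(Y_i)_{i\in I}$ is a partition of $Y$ into nonempty sets, then
$(Y_i)_{i\in I}$ has a choice function.
\end{quote}
It implies $\AC$ by a standard argument, recalled in Lemma~\ref{lem:U}. The
implications and the independence results are then the following two theorems.

\begin{overviewtheorem}\label{thm:choice}
Each of the following hypotheses implies $\Unif$:
\begin{enumerate}
\item[(i)] $T$ is not disintegrated and $\Span(T)$ holds;
\item[(ii)] $T$ interprets an infinite group and $\Ext(T)$ holds;
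\item[(iii)] $T$ interprets an infinite group, and $\Bas(T)$ and $\BPI$ hold.
\end{enumerate}
\end{overviewtheorem}

\begin{overviewtheorem}\label{thm:cohen}
The following hold in the basic Cohen model. If $T$ is disintegrated, then
$\Span(T)$ and $\Ext(T)$ are true. If $T$ interprets no infinite group, then
$\Ext(T)$ is true.
\end{overviewtheorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under $\AC$, the three basis theorems follow from Zorn's lemma. The converses
claimed in (1) and (3) follow from Theorem~\ref{thm:choice} and
Lemma~\ref{lem:U}. The assertions about the Cohen model follow from
Theorem~\ref{thm:cohen}, since $\Ext(T)$ applied to the empty set gives
$\Bas(T)$.
\end{proof}

Here is how a group is used in Theorem~\ref{thm:choice}. From it we obtain an
abelian group which, possibly after factoring out torsion, is a vector space
over a prime field $K$. Given $(Y_i)_{i\in I}$, we build a model $N$ generated
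by independent generic elements $e_y$ of this group, for $y\in Y$. Let $M$ be
the submodel generated by the differences $e_y-e_{y'}$ with $y,y'$ in the same
$Y_i$. A basis of $N$ over $M$ singles out finitely many points of each $Y_i$,
which settles case~(ii). In case~(iii) we have only a basis of $M$, and we use
it to solve the equations $g(y)-g(y')=e_y-e_{y'}$ inside $M$.

Call a vector space $V$ \emph{acyclic} if the following holds. Whenever $\sim$
is an equivalence relation on a set $Y$, and $c(y,y')\in V$ is defined for
$y\sim y'$ and satisfies
\[
 c(y,y')+c(y',y'')=c(y,y''),
\]
there is $g:Y\to V$ with $c(y,y')=g(y)-g(y')$ for all $y\sim y'$. This is a
vanishing of first cohomology in the sense of Blass~\cite{BlassCoh}; see
also~\cite{Niemiro}. We write $K^{(X)}$ for the $K$-vector space with basis
$(e_x)_{x\in X}$.

\begin{overviewtheorem}\label{thm:acyclic}
Under hypothesis \textup{(iii)}, the space $K^{(X)}$ is acyclic for every
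ordinal $\kappa$ and every $X\subseteq 2^\kappa$.
\end{overviewtheorem}

We first turn a basis of a model into a linear basis of its group. We then
adapt two devices from Guo's proof of Theorem~\ref{thm:guo}: the choice of
fresh columns in a long matrix, and the coding of tuples by outer products. We
combine them with a colouring argument of a kind familiar from descriptive
combinatorics~\cite{KST}.

For Theorem~\ref{thm:cohen}, we take a maximal independent set among those that
are symmetric, that is, definable without reference to individual Cohen reals.
We analyse a point outside its closure by induction on its support. Such
inductions go back to Halpern and L\'evy~\cite{HalpernLevy}, and one was used
in~\cite{BSWY} to find a Hamel basis of $\mathbb R$ in this model. The one
obstruction turns out to be a finite-dimensional extension that contains no new
symmetric element. The last theorem says that such an extension can only come
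from a group.

\begin{overviewtheorem}\label{thm:group}
In the basic Cohen model, let $N$ be a symmetric model of $T$ with infinitely
many symmetric elements. Let $M\subsetneq M'$ be symmetric algebraically closed
subsets of $N$ that contain all the symmetric elements of $N$. If
$\dim(M'/M)$ is finite, then $T$ interprets an infinite group.
\end{overviewtheorem}

The proof takes three bases of $M'$ over $M$ with disjoint supports. Together
with the three correspondences between them, they form a group configuration
in the sense of Zilber and Hrushovski.

\section{Set-theoretic preliminaries}\label{sec:sets}

Our reference for this section is \cite{Jech}. We order $2^\kappa$
lexicographically. The Hartogs number of $X$ is denoted by $h(X)$. No subset of
$X$ can be mapped onto $h(\Pow(X))$, since the fibres would inject this ordinal
into $\Pow(X)$. Besides the compactness theorem for arbitrary languages, $\BPI$
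implies that every set can be linearly ordered.

We write $\OD(p)$ for the class of sets that are ordinal definable from $p$. It
has a \emph{canonical well-ordering}, defined uniformly from $p$. If a finite
set and a linear order on it belong to $\OD(p)$, then so do all its elements.

The next lemma also appears in \cite[Section~4]{Guo}.

\begin{lemma}\label{lem:U}
$\Unif$ implies $\AC$.
\end{lemma}

\begin{proof}
Fix an ordinal $\lambda$. Let $I$ be the set of injective, nonsurjective
functions from an ordinal into $2^\lambda$. For $s\in I$, let $Y_s$ be the set
of pairs $(s,y)$ with $y\in2^\lambda$ outside the range of $s$. The domains of
these functions are below $h(2^\lambda)$, so $I$ and $\bigcup_sY_s$ inject into
$2^\kappa$ for some $\kappa$. By $\Unif$, we can select a one-point extension
of each $s\in I$. Starting from the empty function and taking unions at limits,
we exhaust $2^\lambda$ before stage $h(2^\lambda)$. Thus the power set of every
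ordinal is well-orderable. By H.~Rubin's theorem, which uses Foundation, this
implies $\AC$ \cite[Chapter~9]{Jech}.
\end{proof}

We now describe the basic Cohen model. Fix a real $t$; if $T$ is given in
advance, let $t$ code it. Add an $\omega$-sequence of Cohen reals to $L[t]$,
and let $A\subseteq2^\omega$ be its range. The model is $L[t](A)$, and the rest
of this section takes place inside it. A set is \emph{supported} by a finite
$E\subseteq A$ if it is ordinal definable from $t$, $A$ and the members of $E$.
A property is supported by $E$ if it is given by a formula whose parameters
are. A \emph{box} is a product $(J_1\cap A)\times\dots\times(J_n\cap A)$, where
the $J_k$ are pairwise disjoint nonempty basic open sets. The set $A$ is dense
in $2^\omega$, and we use the following two facts
(\cite{HalpernLevy} and \cite[Chapter~5]{Jech}).
\begin{itemize}
\item \emph{Supports.} Every set $x$ is supported by a least finite set
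$\spt(x)$.
\item \emph{Continuity.} If a property supported by $F$ holds of a tuple
$\alpha$ of distinct elements of $A\setminus F$, then it holds throughout some
box containing $\alpha$.
\end{itemize}

A set is \emph{symmetric} if its support is empty. If $x$ is supported by the
entries of $\alpha$, then $x=x(\alpha)$ for a symmetric function $x(\cdot)$ on
tuples from $A$. Indeed, we may let $x(\alpha')$ be the set that occupies the
same position as $x$ in the canonical well-ordering belonging to $\alpha'$.
Comparing first supports and then such positions gives a definable linear order
of the whole model. Hence the elements of a finite set supported by $E$ are
themselves supported by $E$.

We may \emph{absorb} a finite set $S\subseteq A$, which means that we add its
members to the parameters $t$ and $A$ and replace $A$ by $A\setminus S$. The
facts above remain true. Theorem~\ref{thm:group} and the lemma leading to it
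use only these facts, so they remain true after any absorption. We always
absorb the support of $T$ and of an enumeration of its language.

\section{Elementary stability theory}\label{sec:stability}

We follow \cite{Marker,Pillay}. The word \emph{definable} now has its
first-order meaning, and interpretations may use parameters.

Some basic facts need no choice. An infinite algebraically closed subset of a
model of $T$ is an elementary submodel. Independent tuples of the same length
have the same type. If $B$ is a basis, each element $x$ is algebraic over a
least finite set $\supp_B(x)\subseteq B$. More generally, the type of a finite
tuple is coded by a real and is realized in a countable model, so statements
about finitely many elements can be checked in an inner model of $\ZFC$. The
assertion that $T$ interprets an infinite group is $\Sigma^1_1$ in $T$, and is
therefore absolute. Since the language is countable, the Ehrenfeucht--Mostowski
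construction over any linearly ordered set can also be carried out in $\ZF$.

We use the standard calculus of independence, Morley rank and canonical bases.
Morley rank is finite, additive and definable in families, and on tuples from
the home sort it equals the dimension given by $\acl$. We also quote four known
results.

\begin{enumerate}
\item[(F1)] (Lascar and Pillay; see \cite[Lemma~1.6]{PillayACF}.) Let $N_0$ be
an infinite algebraically closed subset of $N\models T$. Every class $e$ of an
$N_0$-definable equivalence relation on $N^n$ contains a tuple that is
algebraic over $N_0\cup\{e\}$.

\item[(F2)] (Zilber and Hrushovski; see \cite[Chapters~2 and~5]{Pillay}.)
Suppose that, in some model of $T$, finite sets have finite algebraic closure.
Then $T$ is $\omega$-categorical and locally modular, and so it is
disintegrated or interprets an infinite group.

\item[(F3)] (Reineke; see \cite[Chapter~7]{Marker}.) If $T$ interprets an
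infinite group, then some countable model of $T$ interprets an infinite abelian
group with no proper infinite definable subgroup. Such a group either has prime
exponent, or is divisible and has finite $n$-torsion for every $n\ge1$.

\item[(F4)] (The group configuration theorem; see \cite[Chapter~5]{Pillay}.)
Let $x_1,x_2,x_3$ and $u_{12},u_{13},u_{23}$ be imaginaries, and write
$u_{ji}=u_{ij}$. Call $\{u_{12},u_{13},u_{23}\}$ and the three triples
$\{u_{ij},x_i,x_j\}$ \emph{lines}. Suppose that, over some set $P$:
\begin{enumerate}
\item[(a)] $x_i$ and $x_j$ are interalgebraic over $u_{ij}$, and $u_{ij}$ is
interalgebraic with the canonical base of the strong type of $x_ix_j$ over
$Pu_{ij}$;
\item[(b)] each $u_{ij}$ is algebraic over the other two;
\item[(c)] every triple that is not a line is independent;
\item[(d)] $u_{12}$ is not algebraic.
\end{enumerate}
Then $T$ interprets an infinite group.
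\end{enumerate}
In (F4), the theorem provides a type-definable group whose generic element is
interalgebraic with $u_{12}$ over an independent extension of $P$. This group
is infinite by (d) and definable by $\omega$-stability.

\medskip

For the rest of this section, assume that $T$ interprets an infinite group. Fix
an enumerated countable model $M_0$ and a group $G$ as in (F3), and let
$\rho\geq1$ be the Morley rank of $G$. Let $N\succeq M_0$. If $G$ has exponent
$p$, put $K=\mathbb F_p$ and $\Gamma(N)=G(N)$. Otherwise put $K=\Q$ and let
$\Gamma(N)$ be $G(N)$ modulo its torsion subgroup, which is contained in
$G(M_0)$. In both cases $\Gamma(N)$ is a $K$-vector space, and $\Gamma(N')$ is
a subspace of it whenever $M_0\preceq N'\preceq N$.

By (F1), each $g\in G(N)$ is interalgebraic over $M_0$ with a tuple from $N$,
of dimension at most $\rho$ over $M_0$. So for every
$Z\subseteq N\cup\Gamma(N)$ there is a least algebraically closed
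$N'\supseteq M_0$ with $Z\subseteq N'\cup\Gamma(N')$. We denote it by $\cl(Z)$.
It is the union of the closures of the finite subsets of $Z$. For
$Z\subseteq\Gamma(N)$ we have $\cl(Z)=\cl(\lin Z)$. In particular, writing
$\delta(U)=\dim(\cl(U)/M_0)$, we have $\delta(U)\le\rho\dim U$ for every
finite-dimensional subspace $U$ of $\Gamma(N)$.

\begin{definition}
An \emph{envelope} of a $K$-vector space $V$ is a model $N\succeq M_0$,
together with an identification of $V$ with a subspace of $\Gamma(N)$, such
that $N=\cl(V)$ and $\delta(U)=\rho\dim U$ for every finite-dimensional
$U\subseteq V$.
\end{definition}

\begin{lemma}\label{lem:envelope}
Let $N$ be an envelope of $V$.
\begin{enumerate}
\item $V\cap\Gamma(\cl(U))=U$ for every subspace $U$ of $V$.
\item For every $z\in N\cup\Gamma(N)$ there is a least finite-dimensional
subspace $U_z$ of $V$ with $\cl(z)\subseteq\cl(U_z)$.
\end{enumerate}
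\end{lemma}

\begin{proof}
In (1) we may assume that $U$ is finite-dimensional. If
$v\in V\cap\Gamma(\cl(U))$, then $\delta(U+Kv)=\delta(U)$, so $v\in U$.

For (2), let $U,U'\subseteq V$ be finite-dimensional. By submodularity, the
dimension of $\cl(U)\cap\cl(U')$ over $M_0$ is at most
\[
 \delta(U)+\delta(U')-\delta(U+U')=\delta(U\cap U').
\]
Hence $\cl(U)\cap\cl(U')=\cl(U\cap U')$. Some finite-dimensional $U$ satisfies
$\cl(z)\subseteq\cl(U)$, and one of least dimension is therefore contained in
all the others.
\end{proof}

\begin{lemma}\label{lem:existence}
If $Y$ is linearly ordered, then $K^{(Y)}$ has an envelope $N$, together with a
family $(g_y)_{y\in Y}$ in $G(N)$ representing the vectors $e_y$. Under $\BPI$,
every $K$-vector space has an envelope.
\end{lemma}

\begin{proof}
Call $(g_1,\dots,g_d)\in G^d$ \emph{generic} if it has Morley rank $\rho d$
over $M_0$. This is expressed by a set of formulas over $M_0$. The images of a
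generic tuple in $\Gamma$ span a space $W$ with $\delta(W)=\rho d$, so they are
linearly independent. If $W=U\oplus U'$, then
\[
 \rho d\le\delta(U)+\delta(U')\le\rho\dim U+\rho\dim U'=\rho d.
\]
Thus $\delta(U)=\rho\dim U$ for every subspace $U$ of $W$.

Some countable elementary extension of $M_0$ contains an infinite sequence in
$G$ whose finite subsequences are generic. The Ehrenfeucht--Mostowski
construction, with constants for $M_0$, gives such a family $(g_y)_{y\in Y}$.
By the previous paragraph, the closure of its image in $\Gamma$ is an envelope
of $K^{(Y)}$.

Now assume $\BPI$ and let $V$ be arbitrary. Add to the elementary diagram of
$M_0$ constants $g_v$ of sort $G$ for $v\in V$, the equations
$g_{v+w}=g_v+g_w$, and the formulas saying that $(g_{v_1},\dots,g_{v_d})$ is
generic whenever $v_1,\dots,v_d$ are linearly independent. Finitely many
vectors generate a subgroup of $V$ that is free over $\mathbb Z$ or over
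$\mathbb F_p$. Sending a basis of this subgroup to a generic tuple satisfies
the axioms that mention only those vectors, again by the first paragraph. By
compactness, the theory has a model. In it, $v\mapsto g_v$ induces a linear
injection of $V$ into $\Gamma$, and the closure of the image is an envelope.
\end{proof}

\section{Finding a group in the Cohen model}\label{sec:group}

This section takes place in the basic Cohen model. If $N$ is a symmetric model
of $T$ and $E\subseteq A$ is finite, let $N_E$ be the set of elements of $N$
supported by $E$. We also write $N_\alpha$ and $N_{\alpha\beta}$ when $E$ is
listed by tuples. Elements of a finite set inherit its support, so $N_E$ is
algebraically closed.

Suppose that $N_\varnothing$ is infinite. Then each $N_E$ is an elementary
submodel of $N$. By (F1), an imaginary of $N$ that is supported by $E$ has a
representative in a finite set supported by $E$. It therefore belongs to
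$N_E^{\eq}$.

\begin{lemma}\label{lem:independence}
Let $N$ be a symmetric model of $T$ with $N_\varnothing$ infinite. For all
finite $E,F\subseteq A$, the sets $N_E$ and $N_F$ are independent over
$N_{E\cap F}$.
\end{lemma}

\begin{proof}
After absorbing $E\cap F$, we may assume that $E$ and $F$ are disjoint. Let
$\alpha$ list $E$, and let $x=x(\alpha)$ be an $n$-tuple from $N_E$. Consider
the pairs $(U,X)$ in which $U$ is a box containing $\alpha$ and $X\subseteq N^n$
is a definable set, with parameters in $N$, such that
\[
 x[U]=\{x(\alpha'):\alpha'\in U\}\subseteq X.
\]
By continuity there is such a pair with $X=N^n$. Fix a pair for which the
Morley rank $r$ of $X$ is least and, subject to this, the Morley degree $d$ is
least. We show that
\[
 \dim(x/N_\varnothing)\le r\le\dim(x/N_F),
\]
which proves the lemma.

If $x$ belongs to a set $X'$ defined over $N_F$, then by continuity
$x[U']\subseteq X'$ for some box $U'$ containing $\alpha$. So $X'$ has rank at
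least $r$. This gives the second inequality.

Write $X=\varphi(N,w)$. Let $\Omega$ be the set of tuples $w'$ for which
$\varphi(N,w')$ contains $x[U]$ and has rank $r$ and degree $d$. The set
$\Omega$ is nonempty and symmetric. If $w',w''\in\Omega$, then
$\varphi(N,w')\cap\varphi(N,w'')$ also contains $x[U]$, so by minimality it has
rank $r$ and degree $d$. Hence $\Omega$ lies in a single class of the definable
equivalence relation
\[
 \text{``$\varphi(N,w')\mathbin{\triangle}\varphi(N,w'')$ has rank less than $r$''.}
\]
This class is a symmetric imaginary, so it contains a tuple $w_0$ from
$N_\varnothing$. Put $X_0=\varphi(N,w_0)$. Then $X_0$ has rank $r$, and
$X\setminus X_0$ has smaller rank. If $x\notin X_0$, continuity gives a box
$U'\subseteq U$ containing $\alpha$ with $x[U']\subseteq X\setminus X_0$,
contrary to the choice of $r$. So $x\in X_0$, which gives the first inequality.
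\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
The set $M$ is a symmetric model of $T$, with $M_E=M\cap N_E$ and
$M_\varnothing=N_\varnothing$. So Lemma~\ref{lem:independence} applies to $M$
as well as to $N$.

Let $r=\dim(M'/M)\geq1$, and let $x(\alpha)$ be an $r$-tuple that is a basis of
$M'$ over $M$. By continuity, $x(\alpha')$ is such a basis for every $\alpha'$
in some box. Take three tuples $\alpha_1,\alpha_2,\alpha_3$ in this box, no two
of which share an entry, and put $x_i=x(\alpha_i)$. Each $x_i$ is an
independent tuple over $M$, and $\dim(x_ix_j/M)=r$.

For $i<j$, let $u_{ij}=u_{ji}\in M^{\eq}$ be the canonical base of
$\tp(x_ix_j/M)$. By $\omega$-stability, we can take it to be the canonical
parameter of the definition of this type for a single formula. The type is
supported by $\alpha_i\alpha_j$ and the formula comes from a countable list.
Hence $u_{ij}$ is supported by $\alpha_i\alpha_j$, and so
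\[
 u_{ij}\in M_{\alpha_i\alpha_j}^{\eq}.
\]
Put $P=M_{\alpha_1}\cup M_{\alpha_2}\cup M_{\alpha_3}$. We check the hypotheses
of (F4) over $P$. This can be done in the generic extension of $L[t]$, which
satisfies $\ZFC$. Below, $\{i,j,k\}=\{1,2,3\}$.

(a) We have $\dim(x_ix_j/u_{ij})=r$, while $x_i$ and $x_j$ each have dimension
$r$ over $M$. So they are interalgebraic over $u_{ij}$. Since
$Pu_{ij}\subseteq M^{\eq}$ contains the canonical base of $\tp(x_ix_j/M)$, the
strong type of $x_ix_j$ over $Pu_{ij}$ has the same canonical base.

(b) By (a), $x_i$ and $x_k$ are interalgebraic over $u_{ij}u_{jk}$. Thus
\[
 \dim(x_ix_k/u_{ij}u_{jk})=r=\dim(x_ix_k/M).
\]
So $\tp(x_ix_k/M)$ does not fork over $u_{ij}u_{jk}$, and its canonical base
$u_{ik}$ is algebraic over this pair.

(c) By Lemma~\ref{lem:independence}, $M_{\alpha_i\alpha_j}$ and
$M_{\alpha_j\alpha_k}$ are independent over $M_{\alpha_j}$. The first contains
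$M_{\alpha_i}$ and the second contains $M_{\alpha_k}$, so they remain
independent over $P$. Hence $u_{ij}$ and $u_{jk}$ are independent over $P$.
Each $x_l$ is independent from $M$ over $P$, so the nine triples
$\{u_{ij},u_{jk},x_l\}$ are independent over $P$.

Similarly, $N_{\alpha_k}$ and $N_{\alpha_i\alpha_j}$ are independent over
$N_\varnothing$, and remain so over $P$. Hence $x_k$ is independent from
$x_ix_ju_{ij}$ over $P$. As this holds for every $k$, the triple
$\{x_1,x_2,x_3\}$ is independent over $P$. As $x_i$ is independent from
$u_{ij}$ over $P$, so are the six triples $\{u_{ij},x_i,x_k\}$. These are all
sixteen triples that are not lines.

(d) If $u_{12}$ were algebraic over $P$, then $x_1$ would be algebraic over
$Px_2$. But (c) gives $\dim(x_1/Px_2)=r\geq1$.

By (F4) and absoluteness, $T$ interprets an infinite group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cohen}]
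Let $N\models T$, let $I\subseteq N$ be independent, and absorb the supports of
$N$ and $I$.

Suppose first that $T$ is disintegrated, and let $\Sigma\supseteq I$ be a
spanning set. Interalgebraicity is an equivalence relation on
$\Sigma\setminus\acl(\varnothing)$, and equivalent elements have the same
support. So each class has a least element in the canonical well-ordering that
belongs to this support. From each class select its element of $I$ if it has
one, and its least element otherwise. Since $T$ is disintegrated, the selected
elements form a basis between $I$ and $\Sigma$. Taking $I=\varnothing$ gives
$\Span(T)$, and taking $\Sigma=N$ gives $\Ext(T)$.

Now suppose that $T$ interprets no infinite group and is not disintegrated. By
(F2), some finite subset of $N$ has infinite algebraic closure. Absorb its
support, so that $N_\varnothing$ is infinite. The symmetric subsets of $N$ have
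a symmetric well-ordering. Starting from $I$, run through them and add each one
whose addition preserves independence. The result is a set $B\supseteq I$ that
is maximal among the symmetric independent sets. Put $M=\acl(B)$. By
maximality, $N_\varnothing\subseteq M$.

Assume for a contradiction that $M\ne N$. Take $x\in N\setminus M$ whose
support $E$ has the least possible size. For $a\in A$ and finite
$D\subseteq A$, put
\[
 N^{a}=\{z\in N:a\notin\spt(z)\},\qquad
 M[D]=\acl\Bigl(M\cup\bigcup_{a\in D}N^{a}\Bigr).
\]

\begin{claim}\label{claim:free}
$x\notin M[E]$.
\end{claim}

\begin{proof}[Proof of Claim]
Otherwise, since $x\notin M[\varnothing]$, there are $D\subseteq E$ and
$a\in E\setminus D$ with
\[
 x\in M[D\cup\{a\}]\setminus M[D].
\]
Put $E'=E\setminus\{a\}$. The set $M[D]$ is supported by $E'$. It contains
$N_{E'}$, because $N_{E'}\subseteq M$ by the choice of $x$.

Write $x=x(a)$, where the function $x(\cdot)$ is supported by $E'$. There is a
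finite tuple $w$ from $N^{a}$ with $x(a)\in\acl(M[D]\cup w)$. As
$a\notin E'\cup\spt(w)$, continuity gives a basic open set $J$ containing $a$
such that $x(a')\in\acl(M[D]\cup w)$ for all $a'\in J\cap A$. Then
\[
 M'=\acl\bigl(M[D]\cup\{x(a'):a'\in J\cap A\}\bigr)
\]
is supported by $E'$ and has finite positive dimension over $M[D]$. After
absorbing $E'$, we can apply Theorem~\ref{thm:group} to $M[D]\subsetneq M'$.
So $T$ interprets an infinite group, a contradiction.
\end{proof}

Let $\alpha$ list $E$, and now write $x=x(\alpha)$ with $x(\cdot)$ symmetric.
By Claim~\ref{claim:free} and continuity, there is a box $U$ containing
$\alpha$ such that $x(\beta)\in N\setminus M[\beta]$ for every $\beta\in U$.
If $\beta'\in U$ is different from $\beta$, then some entry $a$ of $\beta$ does
not occur in $\beta'$, and so $x(\beta')\in N^{a}\subseteq M[\beta]$. Hence the
family $(x(\beta))_{\beta\in U}$ is independent over $M$. Its range is a
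nonempty symmetric set that can be added to $B$, contrary to maximality.
Therefore $M=N$, and $B$ is a basis containing $I$.
\end{proof}

\section{Acyclic vector spaces}\label{sec:acyclic}

In this section $T$ interprets an infinite group, and we assume $\Bas(T)$ and
$\BPI$. The notation $M_0$, $G$, $K$, $\Gamma$ is that of
Section~\ref{sec:stability}. If $\Lambda$ is a linear basis of a vector space,
$\lambda^*$ denotes the coordinate functional of $\lambda\in\Lambda$, and
$\supp(v)=\{\lambda\in\Lambda:\lambda^*(v)\neq0\}$.

\begin{lemma}\label{lem:linear}
For every $N\succeq M_0$, the vector space $\Gamma(N)$ has a basis.
Consequently, every $K$-vector space is a subspace of one that has a basis.
\end{lemma}

\begin{proof}
Fix a basis $B$ of the model $N$ and a linear order on $N$. Let $p$ be a
parameter listing these objects together with $N$ and the enumeration of $M_0$.
Put $B_0=\bigcup_{m\in M_0}\supp_B(m)$. For finite $F\subseteq B\setminus B_0$,
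put
\[
 N(F)=\acl(B_0\cup F),\qquad \Gamma_F=\Gamma(N(F)),\qquad
 \Gamma_F^-=\sum_{F'\subsetneq F}\Gamma_{F'}.
\]
The linear order enumerates every finite subset of $N$. It follows that
$B_0\subseteq\OD(p)$, that $N(F)\subseteq\OD(p,F)$, and hence that
$\Gamma_F\subseteq\OD(p,F)$. Using the canonical well-orderings, select for all
$F$ at once a set $\Lambda_F\subseteq\Gamma_F$ that is a basis of $\Gamma_F$
modulo $\Gamma_F^-$. By induction on $|F|$, the union of the sets $\Lambda_F$
spans $\Gamma(N)$.

To prove independence, suppose that $\sum_{F'\in\Fcal}v_{F'}=0$, where $\Fcal$
is finite and nonempty and each $v_{F'}$ is a nontrivial linear combination of
$\Lambda_{F'}$. Let $F$ be a maximal member of $\Fcal$. We reach a
contradiction by showing that $v_F\in\Gamma_F^-$.

Choose representatives $g_{F'}\in G(N(F'))$ of the vectors $v_{F'}$. There is
$m\ge1$ with $m\sum g_{F'}=0$, and we take $m=1$ when $K$ is finite. Let $b$
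list $\bigl(\bigcup\Fcal\bigr)\setminus F$. For $F'\ne F$, the element $g_{F'}$
is algebraic over $N(F\cap F')\cup b$. So it satisfies a formula
$\varphi_{F'}(z,b)$, with further parameters in $N(F\cap F')$, such that
$\varphi_{F'}(z,b')$ defines a finite subset of $G$ for every $b'$. The tuple
$b$ satisfies the following formula over $N(F)$:
\[
 \exists (z_{F'})_{F'\ne F}\ \Bigl(\bigwedge_{F'\neq F}\varphi_{F'}(z_{F'},b)
 \ \wedge\ m\Bigl(g_F+\sum_{F'\neq F}z_{F'}\Bigr)=0\Bigr).
\]
This tuple is independent over $N(F)$, and a formula satisfied by a
nonalgebraic element defines a cofinite set. We can therefore replace the
entries of $b$, one at a time, by elements of the infinite set $M_0$ while
keeping the formula true. The new witnesses $z_{F'}$ lie in $G(N(F\cap F'))$,
and $F\cap F'\subsetneq F$ by maximality. Hence $v_F\in\Gamma_F^-$.

The last assertion follows from Lemma~\ref{lem:existence}.
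\end{proof}

\begin{lemma}\label{lem:products}
For every set $J$, the space $K^J$ is acyclic.
\end{lemma}

\begin{proof}
A function $c$ with values in $K^J$ can be viewed as a $K$-valued one on
$Y\times J$, for the relation that identifies $(y,j)$ with $(y',j)$ when
$y\sim y'$. So it suffices to treat $K$ itself.

Given $Y$, $\sim$ and $c$, let $V$ be the vector space with generators $e_y$
for $y\in Y$ and $e_C$ for each class $C$, and with relations
\[
 e_y-e_{y'}=c(y,y')\,e_C\qquad(y,y'\in C).
\]
Each $e_C$ is nonzero. Indeed, fix $y_0\in C$ and send $e_C$ to $1$, each $e_y$
with $y\in C$ to $c(y,y_0)$, and all other generators to $0$. This respects the
relations.

Embed $V$ in a space with a linearly ordered basis, and let $\lambda_C$ be the
least element of $\supp(e_C)$. For $y\in C$, put
$g(y)=\lambda_C^*(e_y)/\lambda_C^*(e_C)$. Then $g(y)-g(y')=c(y,y')$.
\end{proof}

For a vector space $W$ and an ordinal $\mu$, let $W^{(\mu)}$ be the subspace of
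$W^\mu$ consisting of the functions with finitely many nonzero values. The
choice of the ordinals $\alpha_i$ in the next proof follows
\cite[Theorem~2.3]{Guo}.

\begin{lemma}\label{lem:selector}
For every $K$-vector space $W$ and every ordinal $\mu$, the set of cosets of
$W^{(\mu)}$ in $W^\mu$ has a choice function.
\end{lemma}

\begin{proof}
We may assume that $W\neq0$. Put $D=(\mu\times W\times\omega\times K)^{<\omega}$
and $\theta=h(\Pow(D))$. Embed $W^\theta$ in a space with a linearly ordered
basis. For $\alpha<\theta$, let $j_\alpha:W\to W^\theta$ be the inclusion of
coordinate $\alpha$. By recursion on $i$, put
\[
 S_i=\bigcup_{k<i}\ \bigcup_{w\in W}\supp(j_{\alpha_k}w)\qquad(i\le\mu),
\]
and for $i<\mu$ let $\alpha_i$ be the least $\alpha<\theta$ such that
$j_\alpha(W)\cap\lin S_i=0$. Such an $\alpha$ exists. Indeed, $\lin S_i$ is the
image of a subset of $D$, and a nonzero vector lies in at most one
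$j_\alpha(W)$. So the unsuitable ordinals form an image of a subset of $D$,
which cannot be all of $\theta$.

The $\alpha_i$ are distinct. For $f\in W^\mu$, let $\hat f\in W^\theta$ have
value $f(i)$ at $\alpha_i$ and value $0$ elsewhere. By construction,
\begin{equation}\label{eq:top}
 \text{if $k$ is the last nonzero coordinate of $d\in W^{(\mu)}$, then
 $\supp(\hat d)$ meets $S_{k+1}\setminus S_k$.}
\end{equation}

For $\nu\le\mu$, identify $W^\nu$ with the functions in $W^\mu$ that vanish from
$\nu$ on. We define by recursion a choice function $R_\nu$ on the cosets
$\Ccal$ of $W^{(\nu)}$ in $W^\nu$. For $\beta<\nu$, the restrictions to $\beta$
of the members of $\Ccal$ form a coset $\Ccal|\beta$ of $W^{(\beta)}$. The case
$\nu=0$ is trivial. If $\nu=\beta+1$, let $R_\nu(\Ccal)$ be
$R_\beta(\Ccal|\beta)$ followed by $0$.

Let $\nu$ be a limit ordinal. Supports are finite, so there is a least
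$\beta<\nu$ such that
\[
 \supp(\hat f)\cap S_\nu\subseteq S_\beta
\]
for some $f\in\Ccal$. If $f$ and $f'$ both have this property, then
\eqref{eq:top} applied to $f-f'$ shows that they agree on $[\beta,\nu)$. Let
$R_\nu(\Ccal)$ take these common values on $[\beta,\nu)$ and agree with
$R_\beta(\Ccal|\beta)$ below $\beta$. It belongs to $\Ccal$, and this completes
the recursion.
\end{proof}

The functionals $L_q$ in the next proof are an iterated form of those in
\cite[Theorem~3.2]{Guo}.

\begin{lemma}\label{lem:retract}
Let $\kappa$ be an infinite ordinal, $X=2^\kappa$ and $W=K^\kappa$. There are an
ordinal $\mu$ and linear maps $s:K^{(X)}\to W^{(\mu)}$ and
$r:W^{(\mu)}\to K^{(X)}$ such that $r\circ s$ is the identity.
\end{lemma}

\begin{proof}
Regard $X$ as the set of $\{0,1\}$-valued vectors in $W$. Fix an envelope $N$
of $W$ and a linearly ordered basis $\Lambda$ of $\Gamma(N)$. Fix also a
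bijection between $\kappa$ and $\kappa^{<\omega}$, so that a vector of $W$ may
be read as a function on either set. Let $p$ be a parameter listing all these
data. By Lemma~\ref{lem:envelope},
\begin{equation}\label{eq:tight}
 w\in\sum_{\lambda\in\supp(w)}U_\lambda\qquad\text{for every }w\in W.
\end{equation}
Moreover, $U_\lambda\subseteq\OD(p,\lambda)$, because a finite-dimensional
subspace of $K^\kappa$ has a unique basis in reduced echelon form and $K$ is
countable.

\begin{claim}\label{claim:code}
There is a map $x\mapsto(t_x,\lambda_x)$ from $X$ to $W\times\Lambda$ such that
$\lambda_x\in\supp(t_x)$ and $x\in\OD(p,\lambda_x)$.
\end{claim}

\begin{proof}[Proof of Claim]
For $w\in W$ and $\sigma\in\kappa^{<\omega}$, let $w_\sigma\in W$ be the row
$\xi\mapsto w(\sigma^\frown\xi)$. For $\lambda\in\Lambda$ and
$q=(q_1,\dots,q_n)\in\Lambda^n$, define linear maps $D_\lambda:W\to W$ and
$L_q:W\to K$ by
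\[
 (D_\lambda w)(\sigma)=\lambda^*(w_\sigma),\qquad
 L_q(w)=(D_{q_1}\cdots D_{q_n}w)(\varnothing).
\]
If $L_q(w)\ne0$, then $q\in\OD(p,w)$. Indeed, when $n\geq1$ we have
$D_{q_n}w\ne0$, so $q_n$ lies in the finite set $\supp(w_\sigma)$ for some
$\sigma$. Hence $q_n$ and $D_{q_n}w$ belong to $\OD(p,w)$, and induction on $n$
applies to $D_{q_n}w$.

Given $x\in X$, let $q=(q_1,\dots,q_n)$ list $\supp(x)$ in increasing order.
Then $x\in\OD(p,q)$. Let $t_x(\sigma)=\prod_{k<n}x(\sigma(k))$ if $\sigma$ has
length $n$, and let $t_x(\sigma)=0$ otherwise. We have
\[
 L_q(t_x)=\prod_{k=1}^nq_k^*(x)\neq0.
\]
By \eqref{eq:tight}, there are $\lambda\in\supp(t_x)$ and $w\in U_\lambda$ with
$L_q(w)\neq0$. Then $w$, $q$ and $x$ all belong to $\OD(p,\lambda)$. Let
$\lambda_x$ be the least $\lambda\in\supp(t_x)$ with $x\in\OD(p,\lambda)$.
\end{proof}

Let $\xi(x)$ be the position of $x$ in the canonical well-ordering of
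$X\cap\OD(p,\lambda_x)$. The pair $(\lambda_x,\xi(x))$ determines $x$, so the
set
\[
 F(x)=\{x'\in X\setminus\{x\}:\xi(x')=\xi(x)\text{ and }
 \lambda_{x'}\in\supp(t_x)\}
\]
is finite. Let $J(x)$ be the finite set of those coordinates at which $x$ first
differs from some member of $F(x)$. Give $x$ the colour $(\xi(x),x|J(x))$. The
colours form a well-orderable set, so we may index the colour classes as
$(X_i)_{i<\mu}$.

On each $X_i$, the map $x\mapsto\lambda_x$ is injective. If $x,x'\in X_i$ are
distinct, then they agree on $J(x)$, so $x'\notin F(x)$, and therefore
$\lambda_{x'}^*(t_x)=0$. For $x\in X_i$, let $s(e_x)$ have value $t_x$ at $i$
and value $0$ elsewhere. Put
\[
 r(f)=\sum_{i<\mu}\ \sum_{x\in X_i}
 \frac{\lambda_x^*(f(i))}{\lambda_x^*(t_x)}\,e_x\qquad(f\in W^{(\mu)}).
\]
This sum has finitely many nonzero terms, and $r(s(e_x))=e_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acyclic}]
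We may assume that $\kappa$ is infinite. Take $W$ and $\mu$ as in
Lemma~\ref{lem:retract}. We first show that $W^{(\mu)}$ is acyclic. Let $c$
take values in $W^{(\mu)}$. By Lemma~\ref{lem:products}, there is
$g:Y\to W^\mu$ with $c(y,y')=g(y)-g(y')$. Let $R$ be a choice function as in
Lemma~\ref{lem:selector}. The coset of $g(y)$ depends only on the class of $y$,
so
\[
 y\longmapsto g(y)-R\bigl(g(y)+W^{(\mu)}\bigr)
\]
is a solution with values in $W^{(\mu)}$.

A linear retract of an acyclic space is acyclic: map $c$ into the larger space,
solve there, and apply the retraction. By Lemma~\ref{lem:retract},
$K^{(2^\kappa)}$ is acyclic, and hence so is its retract $K^{(X)}$ for every
$X\subseteq2^\kappa$.
\end{proof}

\section{From bases to choice functions}\label{sec:choice}

\begin{proof}[Proof of Theorem~\ref{thm:choice}]
Let $I,Y\subseteq2^\kappa$ and let $(Y_i)_{i\in I}$ be a partition of $Y$ into
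nonempty sets. Since $Y$ is linearly ordered, it suffices to select a nonempty
finite subset of each $Y_i$.

\smallskip
\emph{Case} (i). As $T$ is not disintegrated, some element of some model is
algebraic over an independent tuple of length at least two and over no proper
subtuple. The same is then true of every independent tuple of that length.

By the Ehrenfeucht--Mostowski construction, there is a model $N$ with a basis
$B_*$ that is the disjoint union of a countably infinite set $C$ and two
families of distinct elements $(a_i)_{i\in I}$ and $(b_y)_{y\in Y}$. For
$y\in Y_i$, put
\[
 \Sigma_y=\bigl\{x\in N:b_y\in\supp_{B_*}(x)\subseteq C\cup\{a_i,b_y\}\bigr\}.
\]
These sets are pairwise disjoint, and $b_y\in\Sigma_y$. By the first paragraph,
some $x\in\Sigma_y$ has $a_i\in\supp_{B_*}(x)$, and exchange gives
$a_i\in\acl(C\cup\{b_y,x\})$. So $\Sigma=C\cup\bigcup_{y\in Y}\Sigma_y$ is a
spanning set.

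Let $B\subseteq\Sigma$ be a basis. The sets $C$ and $\Sigma_y$, for
$y\notin Y_i$, are contained in $\acl(B_*\setminus\{a_i\})$, which does not
contain $a_i$. Hence
\[
 \{y\in Y_i:\Sigma_y\cap\supp_B(a_i)\neq\varnothing\}
\]
is nonempty, and it is finite.

\smallskip
\emph{Cases} (ii) \emph{and} (iii). By Lemma~\ref{lem:existence}, fix an
envelope $N$ of $K^{(Y)}$ together with representatives $(g_y)_{y\in Y}$. Put
\[
 V_0=\Bigl\{v\in K^{(Y)}:\sum_{y\in Y_i}v(y)=0\text{ for all }i\in I\Bigr\},
 \qquad M=\cl(V_0).
\]
In each case we shall define finite-dimensional subspaces
$U_i\subseteq K^{(Y)}$, for $i\in I$, such that
\begin{equation}\label{eq:goal}
 e_y\in\Gamma(\cl(V_0+U_i))\qquad\text{for }y\in Y_i.
\end{equation}
This suffices. By Lemma~\ref{lem:envelope}(1), we then have $e_y\in V_0+U_i$,
so $U_i$ contains a vector whose coordinates in $Y_i$ add up to $1$. The points
of $Y_i$ at which some vector of $U_i$ is nonzero therefore form a nonempty
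finite set.

In case~(ii), use $\Ext(T)$ to find a basis of the model $M$, and again to
extend it to a basis $B$ of $N$. For $y\in Y_i$ there is a least finite
$F_i\subseteq B\setminus M$ such that $e_y\in\Gamma(\acl(M\cup F_i))$. It does
not depend on $y$, because $e_y-e_{y'}\in\Gamma(M)$ for $y,y'\in Y_i$. The
spaces $U_i=\sum_{b\in F_i}U_b$ satisfy \eqref{eq:goal}.

In case~(iii), Lemma~\ref{lem:linear} gives a basis $\Lambda$ of $\Gamma(M)$.
For $\lambda\in\Lambda$, let $Z_\lambda\subseteq Y$ be the finite set of
coordinates at which some vector of $U_\lambda$ is nonzero. Let $p$ list $N$, a
linear order on $N$, the enumeration of $M_0$ and the family $(g_y)_{y\in Y}$.
Every element of $\cl(\{e_y:y\in Z_\lambda\})$ is algebraic over $M_0$ and the
$g_y$ with $y\in Z_\lambda$, so it belongs to $\OD(p,Z_\lambda)$. Hence
$\lambda\in\OD(p,Z_\lambda)$, and $\lambda$ is determined by $Z_\lambda$
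together with an ordinal. It follows that $\Lambda$ injects into $2^{\kappa'}$
for some ordinal $\kappa'$.

By Theorem~\ref{thm:acyclic}, $\Gamma(M)\cong K^{(\Lambda)}$ is acyclic. So
there is $g:Y\to\Gamma(M)$ with $g(y)-g(y')=e_y-e_{y'}$ whenever $y$ and $y'$
lie in the same $Y_i$. The vector
\[
 z_i=e_y-g(y)\in\Gamma(N)
\]
is the same for all $y\in Y_i$. Since $e_y=z_i+g(y)$, the spaces $U_i=U_{z_i}$
satisfy \eqref{eq:goal}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The basic Cohen model satisfies $\BPI$ and not $\AC$. So
Theorem~\ref{thm:main} can also be read as a set-theoretic test for the two
dividing lines of the model theory.

\begin{corollary}
The following hold in the basic Cohen model, for every strongly minimal theory
$T$ in a countable language.
\begin{enumerate}
\item $T$ interprets an infinite group if and only if some model of $T$ has no
basis.
\item $T$ is disintegrated if and only if every spanning subset of every model
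of $T$ contains a basis.
\end{enumerate}
In particular, for Hrushovski's strongly minimal theory, $\Span(T)$ is
equivalent to $\AC$ in $\ZF$, whereas $\ZF+\BPI+\Ext(T)$, if $\ZF$ is
consistent, does not prove countable choice.
\end{corollary}

The three basis theorems for the class of all vector spaces are equivalent to
$\AC$ even without Foundation, and even in set theory with atoms
($\ZFA$)~\cite{FMR}. Our argument uses Foundation in Lemma~\ref{lem:U}, and
this cannot be avoided. The following observation uses an argument of the kind
introduced by L\"auchli~\cite{Lauchli}. Guo~\cite[Proposition~5.1]{Guo} has a
related example for vector spaces over a field built from atoms.

\begin{proposition}
In the basic Fraenkel model of $\ZFA$, every algebraically closed field is
well-orderable. Hence, if $T$ is the theory of algebraically closed fields of a
given characteristic, then $\Span(T)$ and $\Ext(T)$ are equivalent to $\AC$ in
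$\ZF$, but neither implies $\AC$ in $\ZFA$.
\end{proposition}

\begin{proof}
Let $F$ be an algebraically closed field in the model, supported by a finite
set $S$ of atoms. The permutations of the atoms that fix $S$ pointwise act on
$F$ by automorphisms. By the Artin--Schreier theorem, applied in the
surrounding universe with choice, $F$ has no automorphism of order $3$. So
every $3$-cycle of atoms outside $S$ acts trivially. On any finite set, a
permutation fixing $S$ pointwise agrees with a product of such $3$-cycles.
Elements of $F$ have finite supports, so the whole action is trivial. Any
well-ordering of $F$ is therefore supported by $S$ and belongs to the model.

A well-orderable model of $T$ satisfies all three basis theorems, and $\AC$
fails in the basic Fraenkel model. The equivalences in $\ZF$ are instances of
Theorem~\ref{thm:main}.
\end{proof}

One entry of the table in the introduction remains undecided over $\ZF$ alone:
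does $\Bas(T)$ imply $\AC$, without $\BPI$, whenever $T$ interprets an infinite
group? We used $\BPI$ only to construct envelopes and to order sets linearly.
The first use seems the harder one to remove, since without compactness a
theory may have too few models for $\Bas(T)$ to be applied to.

\end{document}
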